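\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\op}{\operatorname}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\CH}{\op{CH}}
\newcommand{\CW}{\widetilde{\op{CH}}{}}
\newcommand{\GW}{\op{GW}}
\newcommand{\SO}{\op{SO}}
\newcommand{\Spin}{\op{Spin}}
\newcommand{\St}{\op{St}}
\newcommand{\Pic}{\op{Pic}}
\newcommand{\Coh}{\op{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KM}{\mathbf{K}^{\op{M}}}
\newcommand{\KMW}{\mathbf{K}^{\op{MW}}}

\begin{document}

\title[Stable invariants and cancellation]{Stable invariants and cancellation for quadratic forms in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
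\subjclass[2020]{14F42, 11E81, 19G38}
\keywords{quadratic forms, spin torsors, cancellation, $\mathbb{A}^1$-homotopy}

\begin{abstract}
Wendt showed that rationally hyperbolic spin forms over smooth affine schemes of dimension at most $3$ have a single stable invariant. We determine, in all dimensions and for arbitrary forms, the codimensions in which stable invariants occur. Over algebraically closed fields we compute the stable classes up to dimension $5$, and show that Chern classes suffice exactly up to dimension $4$. We also find all ranks and dimensions in which the stable class determines a rationally split form, both over arbitrary and over algebraically closed fields of characteristic $\neq 2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classification of quadratic forms over a ring has two parts. One has to find the invariants of forms up to adding hyperbolic planes, and one has to decide when these planes can be cancelled. Wendt \cite{Wen17a} studied both parts for rationally hyperbolic forms with a spin lift over smooth affine schemes $X$ of dimension $\leq 3$ over infinite perfect fields. His main theorem says that there is only one stable invariant, a second Chern class. We denote this class by $\lambda\in\CH^2(X)$. It is the lifting class used in his proofs; the second Chern class of the underlying module is $2\lambda$.

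This paper treats both parts in every dimension. The first result needs no base field, no spin lift and no rational hyperbolicity.

\begin{theorem}\label{thm:stable}
Let $X$ be the spectrum of a regular noetherian domain of finite dimension $d$ in which $2$ is invertible. Let $V,V'$ be quadratic forms on $X$ which are isometric at the generic point.
\begin{enumerate}
\item There are classes $\theta_p(V,V')$ for $1\leq p\leq d$, $p\not\equiv 3\bmod 4$, each defined when its predecessors vanish, such that $V$ and $V'$ are stably isometric if and only if all of them vanish. For $p\equiv 0,1,2\bmod 4$ the class $\theta_p$ lies in a quotient of $\CW^p(X)$, $\CH^p(X)/2$, $\CH^p(X)$ respectively.
\item The classes $\theta_1\in\Pic(X)/2$ and $\theta_2\in\CH^2(X)$ have no indeterminacy and take all values.
\item No class can be omitted: for each $p\not\equiv 3\bmod 4$ there is a form $V$ on a smooth affine variety of dimension $p$ with $\theta_p(V,\HH^r)\neq 0$.
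\end{enumerate}
\end{theorem}

If $V$ is rationally split and $V'$ is split, then $\theta_1$ is the obstruction to a spin lift and $\theta_2=\lambda(V)$. So Wendt's theorem is contained in the case $d\leq 3$. In the next two dimensions we can say more. Let $S(X)$ be the group of stable classes of rationally split forms of even rank with a spin lift.

\begin{theorem}\label{thm:low}
Let $X$ be smooth affine of dimension $d$ over a field $k$ of characteristic $\neq 2$.
\begin{enumerate}
\item If $d\leq 4$, there is an exact sequence
\[
\Coh^1(X,\mathbf{K}_2)\to\CW^4(X)\to S(X)\xrightarrow{\lambda}\CH^2(X)\to 0.
\]
\item If $k$ is algebraically closed and $d\leq 5$, there is an exact sequence
\[
0\to\CH^4(X)/T\to S(X)\xrightarrow{\lambda}\CH^2(X)\to 0,
\]
where $T$ consists of the $z$ with $3z=0$ which vanish in $F^4K_0(X)/F^5K_0(X)$. If moreover $d\leq 4$, then $(\lambda,c_4)\colon S(X)\to\CH^2(X)\times\CH^4(X)$ is bijective.
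\item The class $\lambda$ and the Chern classes separate the elements of $S(X)$ for all $X$ of dimension $d$ over all fields if and only if $d\leq 3$, and over all algebraically closed fields if and only if $d\leq 4$.
\end{enumerate}
\end{theorem}

It remains to say when the stable invariants determine the form itself. We say that \emph{cancellation holds for $(n,d)$ over $k$} if stably isometric rationally split forms of rank $n$ on a smooth affine $k$-scheme of dimension $d$ are always isometric. No spin lift is assumed.

\begin{theorem}\label{thm:cancel}
Let $n\geq 3$ and $d\geq 1$, and consider fields of characteristic $\neq 2$.
\begin{enumerate}
\item Cancellation holds for $(n,d)$ over all fields if and only if $n\geq 2d+2$ or $(n,d)\in\{(3,1),(7,3)\}$.
\item Cancellation holds for $(n,d)$ over all algebraically closed fields if and only if $n\geq 2d+1$ or $n=2d-1$.
\end{enumerate}
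In every other case there is a stably trivial form which is not split.
\end{theorem}

The two exceptions in (1) come from quaternions and octonions. There is none at $(15,7)$, although the real sphere $S^7$ is parallelizable.

\begin{corollary}\label{cor:four}
On a smooth affine fourfold $X$ over an algebraically closed field of characteristic $\neq 2$, the pair $(\lambda,c_4)$ is a bijection from the isometry classes of rationally split spin forms of rank $n$ to $\CH^2(X)\times\CH^4(X)$, provided $n=7$ or $n\geq 9$. For every other $n\geq 3$ this fails on some complex fourfold.
\end{corollary}

We now describe the relation to earlier work. Part (1) of Theorem~\ref{thm:stable} is a formal consequence of the spectral sequence of Fasel and Srinivas \cite{FS09}, and the same pattern appears in Bachmann's slices \cite{Bac17}. The work lies in controlling differentials and in the examples. Totaro \cite{Tot03} showed that affine complex fivefolds can carry rationally hyperbolic forms which are non-zero in the Witt group.

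In Theorem~\ref{thm:cancel}, the range $n\geq 2d+2$ is the known stable range, cf.\ \cite{Roy68,Wen17a}, and the case $(7,3)$ comes from \cite{AHW19}. Low-rank cases and examples are in \cite{Wen17a,Wen17b}, and related questions on spin orbits are studied in \cite{Sye23}. The closest work in high rank is \cite{Wen18}. It treats the existence of hyperbolic summands rather than uniqueness of the complement, and we use its computation for Stiefel varieties. Our vanishing arguments follow a pattern familiar from projective modules \cite{FRS12,AF14}. The main counterexamples combine two older ideas: Mohan Kumar's gluing along hypersurfaces without points of small degree \cite{MK85}, and the integrality argument for non-parallelizability of spheres \cite{BM58,Ker58}.

We do not compute the indeterminacy of $\theta_p$ for $p\geq 4$ beyond Theorem~\ref{thm:low}, and characteristic $2$ is not treated.

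\subsection*{Conventions}
Fields have characteristic $\neq 2$ and need not be infinite or perfect. Schemes are connected and quadratic forms are non-singular. Sheaf cohomology is Nisnevich cohomology, and $F^\bullet$ is the filtration by codimension of support.

\section{Preliminaries on quadratic forms and cycles}

We write $\HH$ for the hyperbolic plane and $\HH(-)\colon K_0(X)\to\GW(X)$ for the hyperbolic map. The \emph{split} forms are $\HH^m$ and $\HH^m\perp\langle 1\rangle$, and $\SO(n)$, $\Spin(n)$ are the corresponding groups.

\begin{definition}
A form is \emph{rationally split} if it is split at the generic point. It is a \emph{spin form} if in addition its structure group lifts to $\Spin(n)$. Two forms are \emph{stably isometric} if they become isometric after adding hyperbolic planes. A form is \emph{stably trivial} if it is stably isometric to a split form.
\end{definition}

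On an affine scheme, stable isometry is equality in $\GW(X)$. On a smooth scheme over a field, a rationally split form is Zariski-locally split \cite{Oja80}, and an orientation turns it into an $\SO(n)$-torsor. Since $\HH$ has an isometry of determinant $-1$, stably isometric forms give stably isomorphic torsors, and a split form gives the trivial torsor.

We use two known facts on Chow groups. First, by \cite{Mar74,Kac85},
\begin{equation}\label{eq:chowso}
\CH^*(\SO(2m+1))=\ZZ[e_1,\dots,e_m]/(2e_i,\ e_i^2-e_{2i}),
\end{equation}
where $\deg e_i=i$ and $e_j=0$ for $j>m$. Second, if $X$ is smooth affine of dimension $d\geq 1$ over an algebraically closed field, then $\CH^d(X)$ is divisible, and it is torsion-free for $d\geq 2$ \cite{BMS89,Sri89}.

\begin{lemma}\label{lem:bo}
Let $k$ be algebraically closed. Let $X$ be smooth affine, either of dimension $e\geq 2$ over $k$ or of dimension $e-1\geq 1$ over $k(t)$. Then $\KMW_j=\KM_j$ on $X$ for $j\geq e$. Moreover $\Coh^j(X,\KM_e/2)=0$ and $\CW^j(X)=\CH^j(X)$ for $j\geq e-1$.
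\end{lemma}

\begin{proof}
The function fields of \'etale $X$-schemes are $C_e$. Hence $\mathbf{I}^{e+1}=0$ on $X$, and $\mathbf{I}^e=\KM_e/2=\mathcal{H}^e_{\et}(\ZZ/2)$ by the Milnor conjectures. In the Bloch--Ogus spectral sequence, $\Coh^j(X,\mathcal{H}^q_{\et})$ vanishes for $q>e$ and for $j>q$. So for $j\geq e-1$ no differential meets $\Coh^j(X,\mathcal{H}^e_{\et})$. This group is thus a subquotient of $\Coh^{j+e}_{\et}(X,\ZZ/2)$, which is zero because $X$ is affine. Now use $0\to\mathbf{I}^{j+1}\to\KMW_j\to\KM_j\to 0$.
\end{proof}

Most of our examples are built from one hypersurface. Let $m\geq 2$, let $N$ be a power of a prime $\ell\neq\op{char}k$, and put
\[
Z(m,N)=\Big\{\sum_{i=0}^m t^ix_i^N=0\Big\}\subset\mathbb{P}^m_{k(t)},\qquad Y(m,N)=\mathbb{P}^m_{k(t)}\setminus Z(m,N).
\]
Let $\nu$ be the greatest common divisor of the degrees of the closed points of $Z(m,N)$. Then $Z(m,N)$ is smooth, and $Y(m,N)$ is affine with $\Pic=\ZZ/N$ and $\CH^m=\ZZ/\nu$.

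\begin{lemma}\label{lem:index}
The integer $\nu$ divides $N$, and $\nu\geq N/m$.
\end{lemma}

\begin{proof}
Intersecting with a line shows $\nu\mid N$. Let $L$ be the residue field of a closed point, and let $w$ be a place of $L$ over $t=0$ with ramification index $e_w$. Two non-zero terms $t^ix_i^N$ and $t^jx_j^N$ have the same valuation at $w$, so $N\mid(i-j)e_w$ with $0<|i-j|\leq m$. Hence the least power of $\ell$ which is $\geq N/m$ divides each $e_w$. It therefore divides $[L:k(t)]=\sum e_wf_w$.
\end{proof}

\section{Recollections on \texorpdfstring{$\mathbb{A}^1$}{A1}-homotopy theory}

All spaces below are defined over the prime field, and their homotopy sheaves are obtained from there by base change. So the results of \cite{Mor12} apply over any field.

\subsection{Representability and quadrics}
For $n\geq 3$ let $B_n$ be the motivic localization of $\op{B}_{\op{Nis}}\SO(n)$. For $X$ smooth affine, $\pi_0B_n(X)$ is the set of isomorphism classes of rationally trivial $\SO(n)$-torsors \cite{AHW18,AHW20}. Put $Q_n=\SO(n+1)/\SO(n)$ and $\St_m=\SO(2m+1)/\SO(2m-1)$ for $m\geq 2$. There are $\mathbb{A}^1$-fiber sequences \cite[\S2.3]{Wen18}
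\[
Q_n\to B_n\to B_{n+1},\qquad \St_m\to B_{2m-1}\to B_{2m+1},\qquad Q_{2m-1}\to\St_m\to Q_{2m}.
\]
We have $Q_{2m-1}\simeq\mathbb{A}^m\setminus 0$ and $Q_{2m}\simeq\Sigma Q_{2m-1}$ \cite{ADF17}. So $Q_n$ is $\mathbb{A}^1$-$(\lfloor n/2\rfloor-1)$-connected, and $\bm\pi_{m-1}Q_{2m-1}=\bm\pi_mQ_{2m}=\KMW_m$.

In the model $Q_{2m}=\{\sum x_iy_i=s(1-s)\}$, the Chow ring is $\ZZ\oplus\ZZ u$, where $u$ is the class of $\{x=0,\ s=0\}\cong\mathbb{A}^m$. It lifts to the fundamental class $\tilde u\in\CW^m(Q_{2m})$.

\begin{proposition}\label{prop:stiefel}
Let $k$ be algebraically closed and $m\geq 2$.
\begin{enumerate}
\item The connecting map $\bm\pi_mQ_{2m}\to\bm\pi_{m-1}Q_{2m-1}$ is multiplication by $\pm2$. The space $\St_m$ is $\mathbb{A}^1$-$(m-2)$-connected, with $\bm\pi_{m-1}\St_m=\KMW_m/2$.
\item The value $(\bm\pi_m\St_m)_{-m}(k)$ of the $m$-fold contraction is a torsion group.
\end{enumerate}
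\end{proposition}

\begin{proof}
Part (1) is \cite[Theorem 1.2]{Wen18}, since $\GW(k)=\ZZ$. For (2), contract the exact sequence
\[
\bm\pi_mQ_{2m-1}\to\bm\pi_m\St_m\to\KMW_m\xrightarrow{\pm2}\KMW_m.
\]
As $2$ is injective on $\GW(k)$, our group is a quotient of $(\bm\pi_mQ_{2m-1})_{-m}(k)$. By \cite[\S5]{AFH22}, the map $Q_{2m-1}\to K(\ZZ(m),2m-1)$ is a rational $\mathbb{A}^1$-equivalence over a field which is not formally real. So the last group is rationally $\Coh^{-1}(k,\mathbb{Q}(0))=0$.
\end{proof}

\subsection{Obstruction theory}
We need one statement on existence of maps and one on uniqueness of lifts.

\begin{lemma}\label{lem:realize}
If $m\geq 2$ and $X$ is smooth affine of dimension $\leq m+1$, every class in $\CW^m(X)$ is $\phi^*\tilde u$ for a morphism $\phi\colon X\to Q_{2m}$.
\end{lemma}

\begin{proof}
The obstructions to lifting along $Q_{2m}\to K(\KMW_m,m)$ lie in cohomological degrees $\geq m+2$. Homotopy classes of maps $X\to Q_{2m}$ are represented by morphisms \cite[Theorem 4.2.2]{AHW18}.
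\end{proof}

Let $n'\in\{n+1,n+2\}$, and let $V$ be a rationally trivial $\SO(n)$-torsor on a smooth affine $X$ of dimension $d$. Let $\mathcal{F}_V$ be the sheaf of spaces on the small Nisnevich site of $X$ which sends $U$ to the homotopy fiber of $B_n(U)\to B_{n'}(U)$ through $V$. It is pointed by $V$. A local trivialization of $V$ identifies $\mathcal{F}_V$ with the motivic localization of $\SO(n')/\SO(n)$, and a change of trivialization acts by translation.

\begin{lemma}\label{lem:lift}
If $\Coh^i(X,\bm\pi_i\mathcal{F}_V)$ is trivial for $1\leq i\leq d$, then every rationally trivial $\SO(n)$-torsor which induces the same $\SO(n')$-torsor as $V$ is isomorphic to $V$.
\end{lemma}

\begin{proof}
The sheaf $\mathcal{F}_V$ is connected, and $X$ has cohomological dimension $\leq d$. Climbing the Postnikov tower shows that the space $\mathcal{F}_V(X)$ is connected.
\end{proof}

\section{Stable invariants}

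We first filter the Grothendieck--Witt group and show that every step of the filtration is needed. Then we turn to dimensions $4$ and $5$.

\subsection{The filtration}
Let $X$ be as in Theorem~\ref{thm:stable}, with function field $K$, and write $F^p=F^p\GW(X)$. There is a coniveau spectral sequence \cite[Theorem 25]{FS09}, \cite{Sch17}
\[
E_1^{p,q}=\bigoplus_{x\in X^{(p)}}\GW^{-p}_{q-p}(k(x))\ \Rightarrow\ \GW_{q-p}(X),\qquad d_r\colon E_r^{p,q}\to E_r^{p+r,q+r-1},
\]
where we suppress the twists. We have $E_\infty^{p,p}=F^p/F^{p+1}$, and $E_2^{p,p}=\CW^p(X)$ for $4\mid p$ \cite[Theorem 33]{FS09}. The hyperbolic and forgetful maps relate this spectral sequence to the one for K-theory.

For a field $L$ we have the following values, which follow from Karoubi's exact sequence and $\op{KSp}_1(L)=0$.
\begin{itemize}
\item $\GW_0^{-p}(L)$ is $\ZZ/2$, $\ZZ$, $0$ for $p\equiv 1,2,3\bmod 4$, and in these cases the hyperbolic map from $K_0(L)$ is onto.
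\item $\GW_1^{-2}(L)=0$, and the hyperbolic map $K_1(L)\to\GW_1^{-1}(L)$ is bijective.
\end{itemize}
Also $\GW_{-1}^{-p}(L)=\op{W}^{1-p}(L)$ vanishes unless $p\equiv 1\bmod 4$. Finally, determinant and spinor norm identify $\GW_1(L)$ with $\ZZ/2\times L^\times/2$.

\begin{proposition}\label{prop:filtration}
\begin{enumerate}
\item If $4\nmid p$, then $[Z]\mapsto\HH([\mathcal{O}_Z])$ is a surjection $\CH^p(X)\to F^p/F^{p+1}$. Its target is killed by $2$ if $p\equiv 1$, and is zero if $p\equiv 3 \bmod 4$.
\item These maps give isomorphisms $\Pic(X)/2\cong F^1/F^2$ and $\CH^2(X)\cong F^2/F^3$.
\item If $d\leq 8$, the sequence $\Coh^1(X,\mathbf{K}_2)\to\CW^4(X)\to F^4/F^5\to 0$ is exact, the first term being computed by the Gersten complex.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The hyperbolic map is onto on $E_1^{p,p}$, and in K-theory all elements of $E_1^{p,p}$ are permanent cycles.

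(2) Let $[a]\in\GW_1(K)$ be the class of the automorphism $-1$ of $\langle a\rangle$. Every element of $\GW_1(K)$ is $\HH(a)=[a]+[1]$ or $[a]$ for some $a\in K^\times$. The class $[1]$ comes from $X$, and $d_1\HH(a)=\op{div}(a)\bmod 2$. Hence $E_2^{1,1}=\Pic(X)/2$, and no later differential hits this term.

If $\op{div}(a)=2D$, then $\langle a\rangle$ extends to a form on $\mathcal{O}(D)$, so $[a]$ comes from $\GW_1(X)$. Thus all differentials vanish on $E_2^{0,1}$. The hyperbolic map is bijective on $E_1^{1,2}$ and $E_1^{2,2}$. So $E_2^{2,2}=\CH^2(X)$, and $E_2^{1,2}$ is a quotient of $\Coh^1(X,\mathbf{K}_2)$. The only higher differential into $E_2^{2,2}$ starts at $E_2^{0,1}$, which proves (2).

(3) A differential $d_r$ with $r\geq 2$ leaving $E_r^{4,4}$ has zero target unless $r\geq 5$, and this requires $d\geq 9$. The differentials entering it start at $E^{2,3}=0$, at $E^{1,2}$, and at $E^{0,1}$. We have $E_3^{1,2}=E_2^{1,2}$ because $E^{3,3}=0$.
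\end{proof}

Define $\theta_p(V,V')$ as the class of $[V]-[V']$ in $F^p/F^{p+1}$. We fix the sign of $\theta_2$ by $\theta_2(\HH([\mathcal{O}_Z]))=-[Z]$. Since $F^{d+1}=0$, this proves parts (1) and (2) of Theorem~\ref{thm:stable}.

The second Stiefel--Whitney class \cite{EKV93} is additive on $F^1$ and sends $\HH([\mathcal{O}_D])$ to $[D]\in\Pic(X)/2\subset\Coh^2_{\et}(X,\mu_2)$. It kills $F^2$, because removing a subset of codimension $\geq2$ is injective on $\Coh^2_{\et}(-,\mu_2)$. So it equals $\theta_1$. Hence a rationally split form is spin exactly when its difference with the split form lies in $F^2$, and $S(X)=F^2$. We put $\lambda=\theta_2$. On a smooth variety, $\lambda(\HH(\alpha))=c_2(\alpha)$ for $\alpha\in F^2K_0(X)$, and so $2\lambda=c_2$ on $S(X)$. Part (1) of Theorem~\ref{thm:low} now follows from Proposition~\ref{prop:filtration}.

\subsection{Every invariant occurs}
The next result is part (3) of Theorem~\ref{thm:stable}.

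\begin{proposition}
Let $p\geq 1$, $p\not\equiv 3\bmod 4$. Over $\mathbb{C}(t_1,\dots,t_p)$, let $X$ be the product of the $p$ affine curves $\mathbb{P}^1\setminus\{x^4+t_iy^4=0\}$. Then $F^p\GW(X)\neq 0$.
\end{proposition}

\begin{proof}
The class $\alpha=\prod_i(1-[\mathcal{O}_i(-1)])\in K_0(X)$ is that of a rational point, so $\HH(\alpha)\in F^p$. Suppose $\HH(\alpha)=0$. Then the same holds on the family over some dense open subset of $\mathbb{G}_{\op{m}}^p$. This subset contains a torus $\prod\{|t_i|=r_i\}$: choose the radii so that one monomial dominates in a polynomial vanishing on the complement. Topologically, complex quadratic bundles are real vector bundles, and $\HH$ is realification. So the realification of $\alpha$ vanishes in $\op{KO}(\prod\mathcal{C}_i)$, where
\[
\mathcal{C}_i=\{([x:y],t)\ :\ |t|=r_i,\ x^4+ty^4\neq 0\}.
\]

Let $M'$ be the cylinder $[0,1]\times S^1$ with each boundary circle divided by $\mu_4$. The formula $(\rho,\zeta)\mapsto([\rho\zeta:1-\rho],r_i\zeta^4)$ defines a map $M'\to\mathcal{C}_i$. We have $M'\simeq(S^1\vee S^1)\cup_{a^4b^{-4}}e^2$, and the composite $M'\to\mathbb{CP}^1$ is the collapse onto the top cell, up to sign. Stably the attaching map is $4(a-b)$. So the Moore space $M=S^1\cup_4e^2$ has a stable map to $M'$ of degree one on the top cell.

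Let $\beta\in\widetilde{\op{KO}}(S^{2p})$ be the realification of the Bott class. Since a smash product is a stable retract of the product, it follows that $\beta$ pulls back to zero along
\[
M^{\wedge p}\to M^{\wedge(p-1)}\wedge S^2\to\dots\to M\wedge S^{2p-2}\to S^{2p}.
\]
Pullback along $M\wedge C\to S^2\wedge C$ has kernel $4\widetilde{\op{KO}}(S^2\wedge C)$. This is zero if $C$ has a smash factor $M$, because the identity of $M$ has stable order $4$. Hence $\beta\in4\widetilde{\op{KO}}(S^{2p})$. But for $p\equiv0,1,2\bmod 4$ the class $\beta$ is respectively twice a generator of $\ZZ$, the generator of $\ZZ/2$, and a generator of $\ZZ$. This is a contradiction.
\end{proof}

\subsection{Dimensions $4$ and $5$}
Recall that $c_4([\mathcal{O}_Z])=-6[Z]$ for $Z$ of codimension $4$.

\begin{proof}[Proof of Theorem~\ref{thm:low}(2)]
We may assume $d\in\{4,5\}$. Then $F^5=0$ since $\CH^5(X)$ is divisible, and $\CW^4(X)=\CH^4(X)$ by Lemma~\ref{lem:bo}. So Proposition~\ref{prop:filtration} gives a surjection $\kappa\colon\CH^4(X)\to F^4=\ker\lambda$. The class underlying $\kappa(z)$ in $F^4K_0/F^5K_0$ is the class of $z$.

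If $d=4$, then $c_4(\xi+\kappa(z))=c_4(\xi)-6z$ for $\xi\in S(X)$, and $\CH^4(X)$ is uniquely divisible. So $\kappa$ is injective, $T=0$, and $(\lambda,c_4)$ is bijective.

Let $d=5$. If $z\in T$, then $\kappa(2z)=\HH([\mathcal{O}_z])\in F^5=0$ and $3z=0$, so $\kappa(z)=0$. Conversely, suppose $\kappa(z)=0$. Then $z$ vanishes in $F^4K_0/F^5K_0$, and we must show that $3z=0$.

Choose $\phi\colon X\to Q_8$ with $\phi^*u=z$, by Lemma~\ref{lem:realize}. The subvariety $\Gamma=\{x=0,\ s=0\}$ has trivial normal bundle. So it supports a Koszul class $\xi\in F^4\GW(Q_8)$ with underlying class $[\mathcal{O}_\Gamma]$. After translating $\phi$ by a general element of $\SO(9)$, the preimage of $\Gamma$ has codimension $\geq 4$. Then $\phi^*\xi$ lies in $F^4$ and has underlying cycle class $z$, so $\phi^*\xi=\kappa(z)=0$. Write $\xi=[W]-[\HH^r]$, with $r\geq4$ so large that $\phi^*W$ is split.

Let $E$ be a spin lift of $W$ and $\pi\colon E/B\to Q_8$ its flag bundle. This is Zariski-locally trivial with cellular fiber. So $\CH^*(E/B)$ is free over $\CH^*(Q_8)$ \cite{EG97}, and is therefore torsion-free. The characters of the maximal torus give divisor classes on $E/B$. They are generated by $\epsilon_1,\dots,\epsilon_r$ and $\omega$, where $\pm\epsilon_i$ are the weights of the vector representation and $2\omega=\sum\epsilon_i$. Let $\sigma_j$ be the elementary symmetric functions of the $\epsilon_i$, and put
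\[
q_1=2\omega^2-\sigma_2,\qquad q_2=\sigma_4-2\omega\sigma_3+2\omega^2\sigma_2-2\omega^4.
\]
Expanding $\pi^*c(W)=\prod(1-\epsilon_i^2)$ gives
\[
2q_1=-\pi^*c_2(W)=0,\qquad 2q_2+q_1^2=\pi^*c_4(W)=-6\pi^*u.
\]
Hence $q_2=-3\pi^*u$. Since $\phi^*W$ is split, $\phi^*E$ is induced from a torsor under the central $\mu_2$. This gives a lift $X\to E/B$ of $\phi$ along which the $\epsilon_i$ and $2\omega$ pull back to zero. So $q_2$ pulls back to zero, and $3z=0$.
\end{proof}

The following example shows that $3$-torsion in $\CH^4$ can survive. It completes the proof of Theorem~\ref{thm:low}, since multiplying by affine spaces raises the dimension.

\begin{proposition}
Let $\op{char}k\neq2,3$. There are a smooth affine fourfold over $k(t)$ and a smooth affine fivefold over $k$, each carrying a spin form which is not stably trivial, although $\lambda$ and all Chern classes vanish.
\end{proposition}

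\begin{proof}
Let $Y=Y(4,9)$ and $Z=Z(4,9)$, so $\nu\in\{3,9\}$. Let $y$ be a rational point of $Y$ and $\alpha=(\nu/3)[\mathcal{O}_y]$. The class $\HH(\alpha)\in F^4$ has underlying class $2\alpha$. So $c_4=-4\nu[y]=0$, and the lower classes vanish as well.

We claim that $2\alpha\neq0$ in $K_0(Y)$. Otherwise $(2\nu/3)[\mathcal{O}_y]\in K_0(\mathbb{P}^4)$ is the direct image of some $\gamma\in K_0(Z)$. By the Grothendieck--Lefschetz theorem, $\Pic(Z)$ is generated by $\mathcal{O}(1)$. So $K_0(Z)/F^2$ injects into $K_0(\mathbb{P}^4)/F^3$, and $\gamma\in F^2K_0(Z)$. Thus $\gamma$ is a combination of closed points and of sheaves $\mathcal{O}_C$, for regular proper curves $C$ finite over $Z$. On such a curve all divisors have degree divisible by $\nu$, and in particular so does $\deg\omega_C=-2\chi(\mathcal{O}_C)$. Hence $\nu$ divides $2\chi(\gamma)=4\nu/3$, which is absurd.

For the fivefold, spread out over an open subset of $\op{Spec}k[t]$. After shrinking this subset, the class lies in $F^4$ and its Chern classes vanish.
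\end{proof}

\section{Cancellation results}

We prove the positive half of Theorem~\ref{thm:cancel}, descending in the rank.

\subsection{The stable range}
The first statement is known, cf.\ \cite[\S5.1]{Wen17a} and \cite[\S3.4]{AHW19}. We include the short proof to cover all fields and forms without a spin lift.

\begin{proposition}\label{prop:range}
Cancellation holds over every field if $n\geq2d+2$ or $(n,d)\in\{(3,1),(7,3)\}$.
\end{proposition}

\begin{proof}
For $j\geq2d+2$ the quadric $Q_j$ is $\mathbb{A}^1$-$d$-connected, so Lemma~\ref{lem:lift} applies to $B_j\to B_{j+1}$. In the two remaining cases $Q_n$ is $\mathbb{A}^1$-$(d-1)$-connected. Moreover $\SO(n+1)\to Q_n$ has a section, given by left multiplication in the split quaternions or octonions. So $B_n\to B_{n+1}$ is an isomorphism on $\bm\pi_i$ for $i\leq d$. It is therefore bijective on homotopy classes of maps from a smooth scheme of dimension $d$.
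\end{proof}

\subsection{Ranks $2d+1$ and $2d-1$}
Here $k$ is algebraically closed, $X$ is smooth affine of dimension $d\geq2$, and $V$ is a rationally split form of rank $n\geq3$ on $X$. As $V$ need not be spin, the coefficient sheaves are twisted.

\begin{lemma}\label{lem:top}
Let $\mathbf{M}$ be a strictly $\mathbb{A}^1$-invariant sheaf such that $\mathbf{M}_{-d}(k)$ is torsion. Let $\mathcal{M}$ be a sheaf on $X$ which is isomorphic to $\mathbf{M}$ on every \'etale $X$-scheme over which $V$ is split. Then $\Coh^d(X,\mathcal{M})=0$.
\end{lemma}

\begin{proof}
The local cohomology of $\mathcal{M}$ at a point of codimension $p$ is concentrated in degree $p$, as this holds for $\mathbf{M}$. So $\Coh^d(X,\mathcal{M})$ is generated by classes supported at closed points. Each closed point lies on a smooth closed curve $C\subset X$. It thus suffices to show $\Coh^d_C(X,\mathcal{M})=0$.

The group $\Pic(C)$ is divisible, so $V|_C$ is split by Theorem~\ref{thm:stable} and Proposition~\ref{prop:range}. The scheme of trivializations of $V$ is smooth and affine over $X$. Hence $V$ is split on an affine \'etale neighbourhood $U$ of $C$, and excision gives $\Coh^d_C(X,\mathcal{M})=\Coh^d_C(U,\mathbf{M})$.

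The identification $\mathbf{M}_{-d}(k)=\op{Hom}(\KMW_d,\mathbf{M})$ of \cite{Mor12} gives a pairing
\[
\Coh^d_C(U,\KMW_d)\otimes\mathbf{M}_{-d}(k)\to\Coh^d_C(U,\mathbf{M}).
\]
It is onto, because the target is generated by the groups $\Coh^d_x(U,\mathbf{M})\cong\mathbf{M}_{-d}(k)$ for closed points $x\in C$. By Lemma~\ref{lem:bo} the first factor is $\Coh^d_C(U,\KM_d)=\Pic(C)$. The tensor product of a divisible group and a torsion group is zero.
\end{proof}

\begin{proposition}\label{prop:odd}
Cancellation holds over algebraically closed fields for $n=2d\pm1$, $d\geq2$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:lift} to $B_n\to B_{n+2}$, using Proposition~\ref{prop:stiefel}.

For $n=2d+1$ the fiber is $\St_{d+1}$. Only $\bm\pi_d=\KMW_{d+1}/2$ contributes, and Lemma~\ref{lem:top} applies to it. So one hyperbolic plane can be cancelled, and Proposition~\ref{prop:range} deals with the higher ranks.

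For $n=2d-1$ the fiber is $\St_d$. We have $\Coh^d(X,\bm\pi_d\mathcal{F}_V)=0$ by Lemma~\ref{lem:top} and Proposition~\ref{prop:stiefel}(2). By Lemma~\ref{lem:bo}, the sheaf $\bm\pi_{d-1}\mathcal{F}_V$ is locally $\KM_d/2$. A change of trivialization preserves $Q_{2d-1}\subset\St_d$ and acts on $\bm\pi_{d-1}Q_{2d-1}=\KMW_d$ by a unit of $\KMW_0$. Such a unit acts trivially on $\KM_d/2$. So $\bm\pi_{d-1}\mathcal{F}_V=\KM_d/2$ globally, and its $\Coh^{d-1}$ vanishes by Lemma~\ref{lem:bo}. This reduces us to rank $2d+1$.
\end{proof}

\section{Stably trivial forms}

We now construct the counterexamples. Throughout, $k$ is algebraically closed, $K=k(t)$ and $m\geq2$.

\subsection{Even rank}

\begin{proposition}\label{prop:even}
There are stably trivial non-split forms of rank $2m$ on smooth affine varieties of dimension $m$ over $K$ and over $\mathbb{C}$.
\end{proposition}

\begin{proof}
Take a smooth affine $m$-fold $X$ with a class $z\in\CH^m(X)$ such that $2z\neq0$. Over $K$ take $Y(m,N)$ with $N\geq4m$ a power of $2$. Over $\mathbb{C}$ take an affine open subset of a smooth projective $m$-fold with a non-zero holomorphic $m$-form; its $\CH^m$ is non-zero and torsion-free \cite{BMS89}.

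The map $\CW^m(X)\to\CH^m(X)$ is onto, so $z=\phi^*u$ for some $\phi\colon X\to Q_{2m}$. The pullback of the torsor $\SO(2m+1)\to Q_{2m}$ is a stably trivial form. If it were split, $\phi$ would lift to $\SO(2m+1)$, and \eqref{eq:chowso} would give $2z=0$.
\end{proof}

\subsection{Ranks $3$ and $7$}

\begin{proposition}\label{prop:37}
For $m\in\{2,4\}$ there is a stably trivial non-split form of rank $2m-1$ on the $m$-fold $Y=Y(m,16)$ over $K$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:bo} and~\ref{lem:index}, the group $\CW^m(Y)=\CH^m(Y)$ has an element $z$ of order $2$. Choose $\phi\colon Y\to Q_{2m}$ with $\phi^*\tilde u=z$. The only obstruction to lifting $\phi$ to $\St_m$ in the $\mathbb{A}^1$-homotopy category is $\phi^*(\pm2\tilde u)=0$, by Proposition~\ref{prop:stiefel}(1). A lift, composed with $\St_m\to B_{2m-1}$, is a stably trivial form.

If this form were split, the map would lift further to $\SO(2m+1)$. So $z$ would be pulled back from $\CH^m(\SO(2m+1))$. By \eqref{eq:chowso} we have $e_2=e_1^2$ and, for $m=4$, $e_4=e_1^4$. Hence every class of degree $m$ is $e_1y$ with $2y=0$. The pullback of $e_1$ is $2$-torsion in $\Pic(Y)=\ZZ/16$, so it is divisible by $2$. This gives $z=0$, a contradiction.
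\end{proof}

\subsection{The other odd ranks}
Let $N$ be a power of $2$ and $f=\sum_{i=1}^mt^ix_i^N$. In $\HH^m$, with quadratic form $\sum x_iy_i$, the vector
\[
\sigma=\big(x_1,\dots,x_m;\ tx_1^{N-1}/f,\dots,t^mx_m^{N-1}/f\big)
\]
has norm $1$. So $V=\sigma^\perp$ is a stably trivial form of rank $2m-1$ on the smooth affine $(m+1)$-fold $\op{Spec}k[t,x_1,\dots,x_m][1/f]$. This ring has the localization
\[
A=K[x_1,\dots,x_m]\otimes_{K[f]}K(f)\cong K(s)[x_1,\dots,x_m]/(f-s),
\]
which is smooth of dimension $m-1$ over $k(s,t)$.

\begin{theorem}\label{thm:fermat}
If $m\neq2,4$ and $N$ is large enough in terms of $m$, then $V$ is not split over $A$.
\end{theorem}

\begin{proof}
Suppose that $V$ is split over $A$. We build a spin torsor with odd Euler number, and show by an integrality argument that this number is even.

\emph{Step 1: gluing.} Let $\sigma_0$ be a constant vector of norm $1$ in the first hyperbolic plane. By assumption some isometry $g$ of $\HH^m_A$ sends $\sigma_0$ to $\sigma$. We have $\Pic(A)=0$, so spinor norms lie in $A^\times/2$. Composing with an isometry of the second plane, we may assume that $g$ has trivial determinant and spinor norm. Then $g$ lifts to $\Spin(2m)(A)$. The lift is defined over $K[x][1/(fG(f))]$ for some polynomial $G$ over $K$ with $G(0)\neq0$.

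Let $D=\{f=0\}\subset\mathbb{P}^m_K$, a cone with vertex the origin of $\mathbb{A}^m=\{x_0\neq0\}$. Put
\[
U=\mathbb{P}^m\setminus D,\qquad U'=\{G(f)\neq0\}\subset\mathbb{A}^m,\qquad Y=U\cup U'.
\]
The complement of $Y$ is $D\cap\{x_0=0\}$, which lies in $Z(m,N)$. So the degree is well defined as a map $\deg\colon\CH_0(Y)\to\ZZ/\nu$. Intersecting with $x_0=0$ shows that every subvariety of $D$ of positive dimension has degree divisible by $\nu$.

Glue the trivial $\Spin(2m)$-torsors on $U$ and $U'$ by the lift of $g$. We obtain a torsor $E$ on $Y$, with associated quadratic form $W$. The section $\sigma_0$ of $W|_U$ becomes $\sigma$ in the trivialization over $U'$.

\emph{Step 2: the Euler number.} Let $B$ be a Borel subgroup stabilizing the Lagrangian $\Lambda_0=\{x=0\}\subset\HH^m$. Let $\hat T$ be the character group of its maximal torus, and let $\epsilon_1,\dots,\epsilon_m$ be the weights of $\HH^m/\Lambda_0$. Let $Y'\subset E/B$ be the closure of the constant section over $U'$. The projection $\pi\colon Y'\to Y$ is proper, and it is an isomorphism over $U'$. Characters give line bundles on $Y'$, and so we get a linear map
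\[
\textstyle\int\colon\op{Sym}^m(\hat T)\to\ZZ/\nu,\qquad P\mapsto\deg\pi_*(P\cap[Y']).
\]

Let $\Lambda\subset\pi^*W$ be the tautological Lagrangian. On $\pi^{-1}(U)$ the image of $\sigma_0$ in $\pi^*W/\Lambda$ vanishes nowhere, since $\sigma_0$ has norm $1$. On $U\cap U'$ this image is $(x_1,\dots,x_m)$. So it extends to a section of $\pi^*W/\Lambda$ on $Y'$ whose zero scheme is the reduced origin. Therefore
\begin{equation}\label{eq:euler}
\textstyle\int\epsilon_1\cdots\epsilon_m=1.
\end{equation}

\emph{Step 3: integrality.} Write $s_j$ for the $j$-th power sum of Chern roots, or of weights. We claim that every vector bundle $P$ on $Y$ which is trivial on $U$ satisfies
\begin{equation}\label{eq:integral}
s_j(P)\in\nu\CH^j(Y)\ \text{ for }0<j<m,\qquad \deg s_m(P)\in m!\cdot\ZZ/\nu.
\end{equation}
Extend $[P]$ to a class $\alpha=\sum_{j=0}^m a_j([\mathcal{O}(1)]-1)^j$ in $K_0(\mathbb{P}^m)$. With $h$ the hyperplane class and $S(i,j)$ the Stirling numbers of the second kind,
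\[
s_i(\alpha)=h^i\sum_{j=1}^iS(i,j)\,j!\,a_j\qquad(i\geq1).
\]
This class vanishes on $U$, so it is represented by a cycle on $D$. For $i<m$ it is therefore divisible by $\nu$. As $S(i,i)=1$, induction gives $\nu\mid j!\,a_j$ for $0<j<m$. Hence $\deg s_m(P)\equiv m!\,a_m\bmod\nu$, which proves the claim.

\emph{Step 4: the half-spin representations.} Let $\rho$ be the vector representation and $\Delta^\pm$ the half-spin representations. Their characters satisfy
\[
\op{ch}\Delta^+\pm\op{ch}\Delta^-=\prod_i(e^{\epsilon_i/2}\pm e^{-\epsilon_i/2}).
\]
Add the two identities and take the terms of degree $m$, using
\[
\log\cosh(x/2)=\sum_{j\geq2\text{ even}}\frac{(2^j-1)B_j}{j\cdot j!}\,x^j,
\]
where the $B_j$ are here the Bernoulli numbers. In $\op{Sym}^m(\hat T)\otimes\mathbb{Q}$ we obtain
\begin{equation}\label{eq:spin}
2s_m(\Delta^+)=m!\,\epsilon_1\cdots\epsilon_m+b\,s_m(\rho)+R.
\end{equation}
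Here $R$ is a rational polynomial in the $s_j(\rho)$ with $0<j<m$, depending only on $m$. We have $b=0$ for odd $m$, and $b=2^{m-1}(2^m-1)B_m/m$ for even $m$. In the even case $v_2(B_m)=-1$, so $v_2(b)=m-2-v_2(m)$. This is positive for $m\geq6$.

Let $C$ be a positive integer, depending only on $m$, which clears the denominators of $b$ and $R$. Multiply \eqref{eq:spin} by $C$ to get an identity in $\op{Sym}^m(\hat T)$, and apply $\int$. By the projection formula, the power sums of weights are evaluated by the power sums of the bundles associated to $E$. These bundles are trivial on $U$. So \eqref{eq:euler} and \eqref{eq:integral} give
\[
C\,m!\equiv2C\,m!\,a-Cb\,m!\,a'\pmod\nu
\]
for some integers $a,a'$. The right side has larger $2$-adic valuation than the left. If $N>m\,C\,m!$, then $\nu$ is a power of $2$ exceeding $C\,m!$, by Lemma~\ref{lem:index}. This is a contradiction.
\end{proof}

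\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:cancel}]
The positive statements are Propositions~\ref{prop:range} and~\ref{prop:odd}. A counterexample over $K$ spreads out to one over $k$ of dimension one higher. It also persists after multiplying by an affine space. So we have stably trivial non-split forms in the following dimensions.
\begin{center}
\begin{tabular}{llll}
rank & some field & some algebraically closed field & source\\ \hline
$2m$ & $d\geq m$ & $d\geq m$ & Proposition~\ref{prop:even}\\
$2m-1$, $m=2,4$ & $d\geq m$ & $d\geq m+1$ & Proposition~\ref{prop:37}\\
$2m-1$, $m\neq2,4$ & $d\geq m-1$ & $d\geq m+1$ & Theorem~\ref{thm:fermat}
\end{tabular}
\end{center}
These are exactly the remaining cases.
\end{proof}

The proof shows more. For $3\leq n\leq2d-2$, cancellation fails over every algebraically closed field of characteristic $\neq2$. Only the case $n=2d$ used $\mathbb{C}$.

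\begin{proof}[Proof of Corollary~\ref{cor:four}]
Injectivity follows from Theorems~\ref{thm:low} and~\ref{thm:cancel}. By \cite[Theorem 1.1, Corollary 1.4]{Wen18}, a spin form of rank $\geq9$ on $X$ splits off a hyperbolic plane. So every element of $S(X)$ is the difference of a spin form and a split form of any given rank $n\geq7$, which gives surjectivity. The other ranks are excluded by the table above with $k=\mathbb{C}$.
\end{proof}

\begin{thebibliography}{AHW20}

\bibitem[ADF17]{ADF17}
A. Asok, B. Doran and J. Fasel. Smooth models of motivic spheres and the clutching construction. Int. Math. Res. Not. IMRN (2017), 1890--1925.

\bibitem[AF14]{AF14}
A. Asok and J. Fasel. A cohomological classification of vector bundles on smooth affine threefolds. Duke Math. J. 163 (2014), 2561--2601.

\bibitem[AFH22]{AFH22}
A. Asok, J. Fasel and M.J. Hopkins. Localization and nilpotent spaces in $\mathbb{A}^1$-homotopy theory. Compos. Math. 158 (2022). arXiv:1909.05185.

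\bibitem[AHW18]{AHW18}
A. Asok, M. Hoyois and M. Wendt. Affine representability results in $\mathbb{A}^1$-homotopy theory II: principal bundles and homogeneous spaces. Geom. Topol. 22 (2018), 1181--1225.

\bibitem[AHW19]{AHW19}
A. Asok, M. Hoyois and M. Wendt. Generically split octonion algebras and $\mathbb{A}^1$-homotopy theory. Algebra Number Theory 13 (2019), 695--747.

\bibitem[AHW20]{AHW20}
A. Asok, M. Hoyois and M. Wendt. Affine representability results in $\mathbb{A}^1$-homotopy theory III: finite fields and complements. Algebr. Geom. 7 (2020), 634--644.

\bibitem[Bac17]{Bac17}
T. Bachmann. The generalized slices of Hermitian K-theory. J. Topol. 10 (2017), 1124--1144.

\bibitem[BM58]{BM58}
R. Bott and J. Milnor. On the parallelizability of the spheres. Bull. Amer. Math. Soc. 64 (1958), 87--89.

\bibitem[BMS89]{BMS89}
S. Bloch, M.P. Murthy and L. Szpiro. Zero cycles and the number of generators of an ideal. M\'em. Soc. Math. France 38 (1989), 51--74.

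\bibitem[EG97]{EG97}
D. Edidin and W. Graham. Characteristic classes in the Chow ring. J. Algebraic Geom. 6 (1997), 431--443.

\bibitem[EKV93]{EKV93}
H. Esnault, B. Kahn and E. Viehweg. Coverings with odd ramification and Stiefel--Whitney classes. J. Reine Angew. Math. 441 (1993), 145--188.

\bibitem[FRS12]{FRS12}
J. Fasel, R.A. Rao and R.G. Swan. On stably free modules over affine algebras. Publ. Math. IH\'ES 116 (2012), 223--243.

\bibitem[FS09]{FS09}
J. Fasel and V. Srinivas. Chow--Witt groups and Grothendieck--Witt groups of regular schemes. Adv. Math. 221 (2009), 302--329.

\bibitem[Kac85]{Kac85}
V.G. Kac. Torsion in cohomology of compact Lie groups and Chow rings of reductive algebraic groups. Invent. Math. 80 (1985), 69--79.

\bibitem[Ker58]{Ker58}
M. Kervaire. Non-parallelizability of the $n$-sphere for $n>7$. Proc. Nat. Acad. Sci. USA 44 (1958), 280--283.

\bibitem[Mar74]{Mar74}
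R. Marlin. Anneaux de Chow des groupes alg\'ebriques $SU(n)$, $Sp(n)$, $SO(n)$, $Spin(n)$, $G_2$, $F_4$; torsion. C. R. Acad. Sci. Paris 279 (1974), 119--122.

\bibitem[MK85]{MK85}
N. Mohan Kumar. Stably free modules. Amer. J. Math. 107 (1985), 1439--1444.

\bibitem[Mor12]{Mor12}
F. Morel. \emph{$\mathbb{A}^1$-algebraic topology over a field}. Lecture Notes in Mathematics 2052. Springer, 2012.

\bibitem[Oja80]{Oja80}
M. Ojanguren. Quadratic forms over regular rings. J. Indian Math. Soc. 44 (1980), 109--116.

\bibitem[Roy68]{Roy68}
A. Roy. Cancellation of quadratic forms over commutative rings. J. Algebra 10 (1968), 286--298.

\bibitem[Sch17]{Sch17}
M. Schlichting. Hermitian K-theory, derived equivalences and Karoubi's fundamental theorem. J. Pure Appl. Algebra 221 (2017), 1729--1844.

\bibitem[Sri89]{Sri89}
V. Srinivas. Torsion $0$-cycles on affine varieties in characteristic $p$. J. Algebra 120 (1989), 428--432.

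\bibitem[Sye23]{Sye23}
T. Syed. Some remarks on Spin-orbits of unit vectors. arXiv:2308.11120.

\bibitem[Tot03]{Tot03}
B. Totaro. Non-injectivity of the map from the Witt group of a variety to the Witt group of its function field. J. Inst. Math. Jussieu 2 (2003), 483--493.

\bibitem[Wen17a]{Wen17a}
M. Wendt. On stably trivial spin torsors over low-dimensional schemes. arXiv:1704.07768.

\bibitem[Wen17b]{Wen17b}
M. Wendt. Variations in $\mathbb{A}^1$ on a theme of Mohan Kumar. arXiv:1704.00141.

\bibitem[Wen18]{Wen18}
M. Wendt. On motivic obstructions to Witt cancellation for quadratic forms over schemes. arXiv:1810.04228.

\end{thebibliography}
\end{document}
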